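\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{The discrete Hilbert transform and the constant of Davis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the best weak type $(1,1)$ constant of the discrete Hilbert transform is strictly larger than the constant $1.3468\ldots$ found by Davis for the continuous transform. It lies between $1.3474$ and $1.417$. The discrepancy is confined to small exponents. For $4/3\le p\le 2$ we determine the weak type $(p,p)$ constant of the discrete Hilbert transform, and it equals the continuous one. For the Riesz--Titchmarsh transform the constant exceeds the continuous one for all $1\le p<2$.
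\end{abstract}

\section{Introduction}

Let $1\le p\le 2$, and let $f\in L^p(\R)$ and $a\in\ell^p(\Z)$ be real valued. The Hilbert transform, the discrete Hilbert transform and the Riesz--Titchmarsh transform are
\[
\cH f(x)=\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{f(y)}{x-y}\dd y,\qquad
Ha(n)=\frac1\pi\sum_{m\neq n}\frac{a(m)}{n-m},\qquad
Ra(n)=\frac1\pi\sum_{m}\frac{a(m)}{n-m+\frac12}.
\]
We compare their weak type constants. These are the smallest numbers $K_p$ and $K_p(A)$, for $A\in\{H,R\}$, such that
\[
|\{x:|\cH f(x)|\ge 1\}|\le K_p\|f\|_p^p,\qquad
\#\{n:|Aa(n)|\ge 1\}\le K_p(A)\|a\|_p^p .
\]
The continuous constants are known. By Davis \cite{Dav} for $p=1$ and Janakiraman \cite{Jan} for $1\le p\le2$,
\begin{equation}\label{eq:Kp}
\frac1{K_p}=\int_\R\frac{|x|^p}{2\cosh(\pi x/2)}\dd x,
\qquad\text{in particular}\qquad
K_1=\frac{\pi^2}{8G}=1.34688\ldots,
\end{equation}
where $G$ is Catalan's constant. The value is the same on the circle and on the line.

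Ba\~nuelos and Kwa\'snicki \cite{BK19} proved that $H$ and $\cH$ have the same strong type norm for every $1<p<\infty$, namely the constant of Pichorides \cite{Pic}. They left open the weak type problem, with $K_1(H)=K_1$ as the expected answer. Equality of discrete and continuous strong type norms is also known for $R$ at even exponents \cite{BK24} and for second order Riesz transforms \cite{DPlat}. Recent work on weak type constants concerns the continuous Riesz transforms \cite{BHV} and the growth with the dimension for lattice Riesz transforms \cite{STX}. On $\Z$ and for $p<2$, we know of no earlier information beyond the classical $K_p\le K_p(H)<\infty$; see \cite{HMW} for finiteness. We prove that the expected answer is false.

\begin{theorem}[Failure of the constant of Davis]\label{T:one}
We have
\[
K_1<1.3474<K_1(H)<1.417 .
\]
Moreover there is $p_0>1$ such that $K_p(H)>K_p$ for all $1\le p<p_0$.
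\end{theorem}

\begin{theorem}[Sharp weak type inequality]\label{T:two}
We have
\[
K_p(H)=K_p\qquad\text{for all } 4/3\le p\le 2 .
\]
For these $p$ and every $a\in\ell^p(\Z)$ there is $f\in L^p(\R)$ with $\|f\|_p\le\|a\|_p$ and $\cH f=Ha(n)$ almost everywhere on $(n-\frac12,n+\frac12)$, for all $n$. For $1\le p\le 4/3$ we have $K_p\le K_p(H)\le 1.052^{\,4-3p}K_p$.
\end{theorem}

\begin{theorem}[The Riesz--Titchmarsh transform]\label{T:three}
We have $K_p(R)>K_p$ for all $1\le p<2$.
\end{theorem}

We do not determine the exact value of $K_1(H)$, nor the exact set of $p\in(1,4/3)$ for which $K_p(H)=K_p$.

Three features set this problem apart from the strong type problem. (i) The proof in \cite{BK19} passes through a conditional expectation, which does not preserve weak type constants. (ii) Slowly varying sequences only see the continuous operator, so a counterexample has to use the scale of the lattice. (iii) The operator that turns $a$ into the function $f$ of Theorem~\ref{T:two} has a kernel that changes sign, so Jensen's inequality does not apply to it.

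We now recall the two random objects that we combine.

\paragraph{Dyadic Hilbert transform}
One step of the counterexamples resembles a construction of Domelevo and Petermichl \cite{DP}, see also \cite{DPumd}. They group coin tosses in pairs. The first toss chooses one of the two coordinate axes, and the second chooses a direction on it. This gives two variables $\varepsilon^+,\varepsilon^-$ with values in $\{0,\pm1\}$, exactly one of which is nonzero. The dyadic Hilbert transform $\cS$ acts on them by the Cauchy--Riemann relations
\begin{equation}\label{eq:S}
\cS\varepsilon^+=\varepsilon^-,\qquad \cS\varepsilon^-=-\varepsilon^+ .
\end{equation}
In \cite{DP} many small steps of this kind approximate Brownian motion, and lower bounds pass from the continuous operator to the dyadic one without loss. We observe that the integers carry one such step, on which $H$ acts as $\frac12\cS$. We take this step at macroscopic size. It then achieves something that Brownian motion cannot: it moves the vertical coordinate out of a strip while the horizontal displacement stays bounded.

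\paragraph{Stochastic representation of the constants}
Let $\Omega=\{x+iy:|y|<1\}$. Let $Z=X+iY$ be planar Brownian motion, started at $0$ unless indicated otherwise, and let $\tau$ be its exit time from $\Omega$. The function
\[
u_p(z)=\E_z|X_\tau|^p
\]
is harmonic in $\Omega$, with boundary values $|x|^p$. Since $X_\tau$ has density $\frac12\sech(\pi x/2)$, formula \eqref{eq:Kp} says that
\begin{equation}\label{eq:u0}
u_p(0)=1/K_p .
\end{equation}
This is the point of view of \cite{Dav}: the constant $1/K_p$ is the least horizontal cost of reaching $\{|y|\ge1\}$.

\paragraph{Summary of notations and functional setting}
We write $I=(-\frac12,\frac12)$. For a function $\varphi$ on $I$, we denote its even and odd parts by $\varphi^{\rm e}$ and $\varphi^{\rm o}$, and we set $\sd(\varphi)=\|\varphi-\int_I\varphi\|_{L^2(I)}$. Positive and negative parts are $t_+$ and $t_-$. On the unit circle, $\Prob$ and $\E$ refer to normalized arc length. The letter $A$ stands for $H$ or $R$. Their symbols are $2\pi$--periodic, and for $0<\theta<2\pi$ they are
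\begin{equation}\label{eq:symbols}
m_H(\theta)=-i\Big(1-\frac\theta\pi\Big),\qquad m_R(\theta)=-ie^{i\theta/2}.
\end{equation}
Both tend to $-i\sgn\theta$ at the origin. On periodic sequences with mean zero, $A$ is defined by $A(e^{in\theta})=m_A(\theta)e^{in\theta}$.

\section{Discrete random walks and step functions}

\paragraph{A dyadic step on the integers}
Set
\[
\varepsilon^+(n)=\cos\frac{\pi n}2,\qquad \varepsilon^-(n)=\sin\frac{\pi n}2 .
\]
The last binary digit of $n$ decides which of the two is nonzero, and the preceding digit gives its sign. By \eqref{eq:symbols},
\[
H\varepsilon^+=\tfrac12\varepsilon^-,\qquad H\varepsilon^-=-\tfrac12\varepsilon^+,
\]
which is \eqref{eq:S} up to the factor $\frac12$. We use the step along the diagonals. For $R$ a single toss is enough. We define
\[
\begin{array}{llll}
\gamma=2,&\eta=\varepsilon^++\varepsilon^-,&\eta'=\varepsilon^--\varepsilon^+,&\text{if }A=H,\\[2pt]
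\gamma=1,&\eta(n)=(-1)^n,&\eta'(n)=(-1)^n,&\text{if }A=R.
\end{array}
\]
In both cases $\eta$ and $\eta'$ are $4$--periodic, each takes the values $1$ and $-1$ equally often, and
\begin{equation}\label{eq:toss}
A(\gamma\eta)=\eta' .
\end{equation}

\paragraph{Stopping times}
Let $\Sigma\subset\Omega\setminus\{0\}$ be a union of at most two closed vertical segments, and let $\sigma$ be the exit time of $Z$ from $\Omega\setminus\Sigma$. If $Z$ stops at a point $x+iy\in\Sigma$, we finish with the jump
\[
(x,y)\longmapsto(x+\gamma v\eta,\;y+v\eta'),\qquad v=1+|y| .
\]
The new vertical coordinate always has modulus at least $1$. Compared with letting the Brownian motion run on, the jump saves
\[
\Delta_p(x+iy)=u_p(x+iy)-\frac12\sum_\pm\big|x\pm\gamma(1+|y|)\big|^p .
\]
The total saving is
\[
g_p(A,\Sigma)=\E\big[\Delta_p(Z_\sigma);\,Z_\sigma\in\Sigma\big].
\]

\paragraph{Step functions}
Comparing sequences with step functions goes back to M.~Riesz \cite{Rie}. We apply this comparison to the output of $H$ rather than to its input. Let $Jb=\sum_n b(n)\mathbf 1_{n+I}$, and for $a\in\ell^2(\Z)$ define
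\[
Ta=-\cH JHa=\sum_m a(m)\Psi(\cdot-m),\qquad \Psi=-\cH JH\delta_0 .
\]

\begin{lemma}\label{L:T}
We have $\cH Ta=JHa$ and $\|Ta\|_2\le\|a\|_2$. Consequently, for $1\le p\le 2$,
\[
K_p(H)\le\|T\|_{\ell^p\to L^p}^p\,K_p .
\]
\end{lemma}

\begin{proof}
The first two claims hold because $\cH$ is an isometry of $L^2$ with $\cH^2=-\mathrm{Id}$, and $|m_H|\le1$. Hence $\#\{|Ha|\ge1\}=|\{|\cH Ta|\ge1\}|\le K_p\|Ta\|_p^p$.
\end{proof}

\paragraph{Strategy and plan}
For the upper bounds we estimate $T$ in Section~\ref{S:aux}. Its kernel has a small negative part, which gives the bound on $\ell^1$. Its fluctuations on unit intervals are small enough to make it a contraction on $\ell^{4/3}$. For the lower bounds we show in Section~\ref{S:conv} that the stopped Brownian motion and the final jump can be realized by a single sequence. It then remains to choose $\Sigma$ with $g_p(A,\Sigma)>0$, which is done in Section~\ref{S:main}.

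\section{Auxiliary results}\label{S:aux}

We write $\Phi=\pi^2\Psi$, and for $n\in\Z$ and $t\in I$ we set
\[
\Phi_n(t)=\Phi(n+\tfrac12+t),\qquad m_n=\int_I\Phi_n .
\]
We use the functions
\[
\Lambda(t)=\log|2\sin\pi t|,\qquad
Q(z)=\sum_{k\ge1}\frac2{k^2-z^2}=\frac1{z^2}-\frac{\pi\cot\pi z}{z},\qquad
E_j(t)=t^j+\int_0^t u^j\,\pi\cot(\pi u)\dd u ,
\]
where $j\ge1$. From $\Lambda(t)=-\sum_{k\ge1}k^{-1}\cos 2\pi kt$ we get $\int_I\Lambda=0$ and $\sd(\Lambda)=\pi/\sqrt{12}$. The function $E_j$ has the parity of $j$. Since $0\le\pi u\cot\pi u\le1$ on $I$,
\begin{equation}\label{eq:Ej}
jt^{j-1}\le E_j'(t)\le(j+1)t^{j-1},\qquad 0<t<\tfrac12 .
\end{equation}
Finally we set
\[
s_n(t)=\frac1{n+t}-\frac1{n+1+t}.
\]
For $n\ge1$ this equals $\sum_{j\ge0}(-1)^jc_{n,j}t^j$, with $c_{n,j}=n^{-j-1}-(n+1)^{-j-1}$.

\begin{lemma}[The kernel]\label{L:kernel}
\leavevmode
\begin{enumerate}
\item[(a)] We have
\[
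\Phi(x)=\sum_{k\ge1}\frac1{k(k+1)}\log\left|\frac{(k+\frac12)^2-x^2}{\frac14-x^2}\right| .
\]
In particular $\Phi>0$ on $(-1,1)$, and $\Phi_{-n-1}(t)=\Phi_n(-t)$.
\item[(b)] For $n\ge1$ we have $\Phi_n=c_{n,0}(1+\Lambda)+\beta_n+r_n$, where
\[
\beta_n=-\int_n^{n+1}\frac{\Lambda(z)}{z^2}\dd z\ \ge0,
\]
\[
r_n(t)=s_n(t)-s_n(0)+\int_0^t\big(s_n(u)-s_n(0)\big)\pi\cot(\pi u)\dd u=\sum_{j\ge1}(-1)^jc_{n,j}E_j(t).
\]
\item[(c)] For some constant $C$ we have $\Phi_0(t)=C-\Lambda(t)-\int_0^tQ-\sum_{j\ge1}(-1)^jE_j(t)$.
\item[(d)] We have $\sum_n|\Phi_n|\in L^2(I)$ and $\sum_n\Phi_n=\pi^2$ almost everywhere. In particular $\int_\R\Psi=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $JH\delta_0=\sum_{k\ge1}(\pi k)^{-1}(\mathbf 1_{k+I}-\mathbf 1_{-k+I})$ and $\cH\mathbf 1_{(\alpha,\beta)}(x)=\frac1\pi\log\big|\frac{x-\alpha}{x-\beta}\big|$. Therefore
\begin{equation}\label{eq:Phi}
\Phi(x)=\sum_{k\ge1}\frac1k\log\left|\frac{(k+\frac12)^2-x^2}{(k-\frac12)^2-x^2}\right|
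=\mathrm{p.v.}\!\int_{x-1/2}^{x+1/2}Q(z)\dd z .
\end{equation}
Summation by parts gives the formula in (a). For $|x|<1$ each numerator in that formula exceeds $5/4$, while the denominator has modulus less than $3/4$.

Differentiating \eqref{eq:Phi} gives, for $n\ge0$ and $t\ne0$,
\begin{equation}\label{eq:ode}
\Phi_n'(t)=Q(n+1+t)-Q(n+t)=s_n'(t)+s_n(t)\Lambda'(t).
\end{equation}
For $n\ge1$ we write $Q=z^{-2}-\Lambda'(z)/z$ in \eqref{eq:Phi} and integrate by parts:
\[
\Phi_n(t)=s_n(t)\big(1+\Lambda(t)\big)-\int_{n+t}^{n+1+t}\frac{\Lambda(z)}{z^2}\dd z .
\]
Thus $\Phi_n-c_{n,0}(1+\Lambda)$ tends to $\beta_n$ as $t\to0$. By \eqref{eq:ode} it has the same derivative as $r_n$. Moreover
\[
\beta_n=-\int_0^{1/2}\Lambda(u)\big[(n+u)^{-2}+(n+1-u)^{-2}\big]\dd u .
\]
On $(0,\frac12)$ the function $\Lambda$ is increasing with mean zero, and the bracket is decreasing. Chebyshev's integral inequality gives $\beta_n\ge0$, which proves (b).

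For $n=0$, the term $1/t$ of $s_0$ contributes $-Q(t)$ to \eqref{eq:ode}. Expanding the other term $-1/(1+t)$ gives (c) on each half of $I$. The two constants agree, because $\Phi_0(t)+\log|t|$ is continuous at $0$ by (a).

The integrated formula above gives $|\Phi_n|\lesssim n^{-2}(1+|\Lambda|)$ for $n\ge1$. Hence $\sum_n|\Phi_n|\in L^2(I)$ and $\Psi\in L^1(\R)$. The Fourier transform
\[
\widehat\Psi(\theta)=i\sgn(\theta)\,\frac{\sin(\theta/2)}{\theta/2}\,m_H(\theta)
\]
is therefore continuous. It equals $1$ at $0$ and vanishes on $2\pi\Z\setminus\{0\}$. So the periodization of $\Psi$ equals $1$, which is (d).
\end{proof}

\begin{lemma}[Negative part]\label{L:L1}
We have $\|T\|_{\ell^1\to L^1}\le\|\Psi\|_1<1.052$.
\end{lemma}

\begin{proof}
Let $n\ge1$. The function $s_n$ is decreasing and convex, and $c_{n,1}\le\frac32c_{n,0}$. The integral formula for $r_n$ shows that $r_n(t)\ge0$ for $t<0$, and that $r_n(t)\ge-2c_{n,1}t$ for $t>0$. Hence
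\[
\Phi_n(t)\ge c_{n,0}\big(1+\Lambda(t)-3t_+\big).
\]
The function $1+\Lambda(t)-3t$ is concave on $(0,\frac12]$, and it is positive at $t=0.075$ and at $t=\frac12$. So $\Phi_n(t)$ can be negative only for $|t|<0.075$. There $|2\sin\pi t|\ge6.2|t|$, and we obtain
\[
\int_I(\Phi_n)_-\le c_{n,0}\Big(\frac2{6.2\,e}+\frac32(0.075)^2\Big)<0.128\,c_{n,0}.
\]
Now $\sum_{n\ge1}c_{n,0}=1$, and $\Phi$ is even and positive on $(-1,1)$. Therefore
\[
\|\Psi\|_1=1+2\int_\R\Psi_-\le1+\frac{4\cdot0.128}{\pi^2}<1.052 .\qedhere
\]
\end{proof}

\begin{lemma}[Moments]\label{L:moments}
For $n\ge0$ we have $m_n\ge\mu_n$, $\sd(\Phi_n^{\rm e})\le\mathsf e_n\mu_n$ and $\|\Phi_n^{\rm o}\|_2\le\mathsf o_n\mu_n$, where
\[
\begin{array}{c|ccc}
 &\mu_n&\mathsf e_n&\mathsf o_n\\\hline
n=0&3.6&0.291&0.241\\
n=1&0.62&0.956&0.825\\
n\ge2&c_{n,0}&0.981&0.523
\end{array}
\]
\end{lemma}

\begin{proof}
\emph{The means.} Let $n\ge1$. For even $j$ we have $E_j(t)\ge t^j$, so Lemma~\ref{L:kernel}(b) and the convexity of $s_n$ give
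\[
m_n\ge\beta_n+\int_Is_n\ge c_{n,0}.
\]
For $n=1$ we have $\int_Is_1=\log\frac95$ and $\beta_1=-\int_I\log(2\cos\pi u)(\frac32+u)^{-2}\dd u$. The even part of $(\frac32+u)^{-2}$, minus $\frac{16}{27}u^2$, increases with $|u|$. Chebyshev's inequality gives
\[
\beta_1\ge-\frac{16}{27}\int_Iu^2\log(2\cos\pi u)\dd u=\frac{16}{27}\cdot\frac{\zeta(3)}{2\pi^2}>0.036 .
\]
Hence $m_1>0.587+0.036>0.62$.

For $n=0$ we integrate Lemma~\ref{L:kernel}(a) over $(0,1)$, using $(k+\frac12)^2-x^2\ge k^2$ for $k\ge2$:
\[
m_0\ge-\int_{-1/2}^{3/2}\log|y|\dd y+\frac12\int_{1/2}^{5/2}\log y\dd y+2\sum_{k\ge2}\frac{\log k}{k(k+1)} .
\]
The last series equals
\[
\sum_{k\ge2}\frac1k\log\frac k{k-1}\ \ge\ \sum_{k\ge2}\frac1{k(k-\frac12)}=4\log2-2 .
\]
So $m_0>1.738+0.318+1.545>3.6$.

\emph{The fluctuations.} Let $\kappa_j=\|t^j\|_{L^2(I)}=2^{-j}(2j+1)^{-1/2}$. By \eqref{eq:Ej}, the increments of $E_j$ on $(0,\frac12)$ are dominated by those of $(1+\frac1j)t^j$. Thus
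\[
\sd(E_j)\le\big(1+\tfrac1j\big)\sd(t^j)=\kappa_j\quad(j\text{ even}),\qquad
\|E_j\|_2\le\big(1+\tfrac1j\big)\kappa_j\quad(j\text{ odd}).
\]
Summing two terms and bounding the rest by a geometric series, we find
\[
\sum_{j\ge2\text{ even}}\sd(E_j)<0.139,\qquad
\|E_1\|_2\le\frac1{\sqrt3},\qquad
\sum_{j\ge3\text{ odd}}\|E_j\|_2<0.078 .
\]
Recall also that $\sd(\Lambda)<0.907$.

For $n=1$ we have $c_{1,0}=\frac12$, $c_{1,1}=\frac34$ and $c_{1,j}<1$. Lemma~\ref{L:kernel}(b) gives
\[
\sd(\Phi_1^{\rm e})\le0.4535+0.139<0.956\cdot0.62,\qquad
\|\Phi_1^{\rm o}\|_2\le\frac{\sqrt3}4+0.078<0.825\cdot0.62 .
\]
For $n\ge2$ the ratio $c_{n,j}/c_{n,0}=\sum_{i=0}^jn^{-i}(n+1)^{i-j}$ decreases with $n$. It is therefore at most $\frac56$ for $j=1$, and at most $\frac{19}{36}$ for $j\ge2$. The last row of the table follows from
\[
0.907+\tfrac{19}{36}\cdot0.139<0.981,\qquad \tfrac5{6\sqrt3}+\tfrac{19}{36}\cdot0.078<0.523 .
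\]
For $n=0$, Lemma~\ref{L:kernel}(c) gives $\sd(\Phi_0^{\rm e})\le0.907+0.139<0.291\cdot3.6$. It also gives
\[
(\Phi_0^{\rm o})'=\sum_{j\text{ odd}}E_j'-Q .
\]
On $(0,\frac12)$ this sum lies in $[1,\frac{32}9]$ by \eqref{eq:Ej}, and $Q$ lies in $[\frac{\pi^2}3,4]$. Hence $|\Phi_0^{\rm o}(t)|\le3|t|$, and $\|\Phi_0^{\rm o}\|_2\le\frac{\sqrt3}2<0.241\cdot3.6$.
\end{proof}

\begin{lemma}[Contraction]\label{L:contraction}
We have $\|Ta\|_{4/3}\le\|a\|_{4/3}$.
\end{lemma}

\begin{proof}
The weights $w_n=m_n/\pi^2$, $n\in\Z$, are positive and sum to $1$. For $k\in\Z$ and $t\in I$ we have $Ta(k+\frac12+t)=\pi^{-2}\sum_na(k-n)\Phi_n(t)$. It suffices to show that
\[
\int_I\Big|\pi^{-2}\sum_n\alpha_n\Phi_n\Big|^{4/3}\le\sum_nw_n|\alpha_n|^{4/3}
\]
for all real sequences $\alpha$, since we can then sum over $k$. By duality this is equivalent to
\begin{equation}\label{eq:dual}
\sum_{n\in\Z}w_n\Big(\frac1{m_n}\int_I\Phi_n\varphi\Big)^4\le\int_I\varphi^4,\qquad \varphi\in L^4(I)\text{ real}.
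\end{equation}
Constant functions give equality. Otherwise we may assume by homogeneity that $\sd(\varphi)=1$. We write
\[
\varphi=\lambda+x\varphi_1+y\varphi_2,\qquad x^2+y^2=1,
\]
where $\lambda$ is the mean of $\varphi$, the function $\varphi_1$ is even with mean zero, $\varphi_2$ is odd, and both have $L^2$ norm one. Then $\int_I\varphi^4\ge(\lambda^2+1)^2$.

Define $h_n$ by $m_n^{-1}\int_I\Phi_n\varphi=\lambda+h_n$, and let $U_k=\sum_nw_nh_n^k$. Lemma~\ref{L:kernel}(d) gives $U_1=0$. Expanding the fourth power, we see that \eqref{eq:dual} follows from
\begin{equation}\label{eq:quadratic}
(2-6U_2)\lambda^2-4U_3\lambda+1-U_4\ge0 .
\end{equation}
For $n\ge0$, the symmetry in Lemma~\ref{L:kernel}(a) gives
\[
h_n=xe_n+yo_n,\qquad h_{-n-1}=xe_n-yo_n,
\]
where $e_n=m_n^{-1}\int_I\Phi_n^{\rm e}\varphi_1$ and $o_n=m_n^{-1}\int_I\Phi_n^{\rm o}\varphi_2$. By the Cauchy--Schwarz inequality and Lemma~\ref{L:moments}, for $i+j\ge2$,
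\[
\sum_{n\ge0}2w_n|e_n|^i|o_n|^j\le S_{ij}:=\frac2{\pi^2}\sum_{n\ge0}\mu_n\,\mathsf e_n^i\,\mathsf o_n^j .
\]
Since $\sum_{n\ge2}c_{n,0}=\frac12$, each $S_{ij}$ is a sum of three numbers read from the table. We find
\[
S_{20}<0.275,\quad S_{02}<0.156,\quad S_{30}<0.224,\quad S_{12}<0.122,
\]
\[
S_{40}<0.205,\quad S_{22}<0.109,\quad S_{04}<0.069 .
\]
When we pair $n$ with $-n-1$, the odd powers of $o_n$ cancel. Hence
\begin{align*}
U_2&\le x^2S_{20}+y^2S_{02}\le0.275,\\
|U_3|&\le|x|^3S_{30}+3|x|y^2S_{12}\le0.366|x|-0.142|x|^3\le0.23,\\
U_4&\le x^4S_{40}+6x^2y^2S_{22}+y^4S_{04}\le0.33\,(x^2+y^2)^2=0.33 .
\end{align*}
The left side of \eqref{eq:quadratic} is therefore at least $0.35\lambda^2-0.92|\lambda|+0.67$. This is positive, because $0.92^2<4\cdot0.35\cdot0.67$.
\end{proof}

\section{Auxiliary convergence results}\label{S:conv}

In this section we may assume that $K_p(A)<\infty$.

\begin{lemma}[Periodic sequences]\label{L:periodic}
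Let $a$ be real and $N$--periodic with mean zero. Then for $\lambda>0$,
\[
\lambda^p\,\#\{1\le n\le N:|Aa(n)|>\lambda\}\le K_p(A)\sum_{n=1}^N|a(n)|^p .
\]
\end{lemma}

\begin{proof}
Let $k$ be the kernel of $A$ and let $\theta\notin2\pi\Z$. By Abel summation, the series $\sum_jk(j)e^{-ij\theta}=m_A(\theta)$ has tails of size $O(1/D)$ beyond $D$ and beyond $-D$. The sequence $a$ is a finite sum of exponentials with such frequencies. So $a_M=a\mathbf 1_{[1,MN]}$ satisfies
\[
|Aa_M(n)-Aa(n)|\le C/D\qquad\text{for }D<n\le MN-D,
\]
with $C$ independent of $M$ and $D$. Since $Aa$ takes finitely many values, we can fix $D$ so that, in this range, $|Aa(n)|>\lambda$ implies $|Aa_M(n)|>\lambda$. We apply the weak type inequality to $a_M/\lambda$, divide by $M$, and let $M\to\infty$.
\end{proof}

The next lemma puts a function on the circle at a slow frequency and the toss at the frequency of the lattice. Treating well separated frequencies as independent variables is a device of Bourgain \cite{Bou}.

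\begin{lemma}[Two scales]\label{L:twoscales}
Let $F=f+i\tilde f$ belong to the Hardy space $H^2$ of the disc, with $F(0)=0$, and let $v$ be a real function in $L^2$ of the circle. Then
\[
\frac12\sum_\pm\Prob\big(|\tilde f\pm v|\ge1\big)\le K_p(A)\,\frac12\sum_\pm\E|f\pm\gamma v|^p .
\]
\end{lemma}

\begin{proof}
Suppose first that $F$ is a polynomial and that $v$ is a trigonometric polynomial. Let $N$ be a large multiple of $4$, let $\zeta_n=e^{2\pi in/N}$, and set
\[
a(n)=f(\zeta_n)+\gamma\,v(\zeta_n)\,\eta(n).
\]
This sequence is $N$--periodic with mean zero. The frequencies of its first term are nonzero and of size $O(1/N)$. Those of its second term lie within $O(1/N)$ of the frequencies of $\eta$, near which $m_A$ is smooth. By \eqref{eq:symbols} and \eqref{eq:toss},
\[
Aa(n)=\tilde f(\zeta_n)+v(\zeta_n)\,\eta'(n)+O(1/N),
\]
uniformly in $n$. As $N\to\infty$, the points $\zeta_n$ become equidistributed within each residue class of $n$ modulo $4$. We apply Lemma~\ref{L:periodic} at any level below $\lambda$, divide by $N$, and let $N\to\infty$. Letting the level increase to $\lambda$ gives
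\[
\lambda^p\,\frac12\sum_\pm\Prob\big(|\tilde f\pm v|>\lambda\big)\le K_p(A)\,\frac12\sum_\pm\E|f\pm\gamma v|^p .
\]
In the general case we replace $F$ and $v$ by their Fej\'er means, which converge in $L^2$ and almost everywhere. The right side converges since $p\le2$, and Fatou's lemma applies to the left side. Finally we let $\lambda\uparrow1$.
\end{proof}

\begin{lemma}[Stopped Brownian motion]\label{L:stopped}
For $1\le p\le2$ and every $\Sigma$ as above,
\[
\frac1{K_p(A)}\le\frac1{K_p}-g_p(A,\Sigma).
\]
In particular $K_p(A)\ge K_p$.
\end{lemma}

\begin{proof}
Let $F=f+i\tilde f$ be a universal covering map from the disc onto $\Omega\setminus\Sigma$, with $F(0)=0$. It belongs to $H^2$, since its imaginary part is bounded. By conformal invariance of Brownian motion, its boundary values have the law of $Z_\sigma$.

Set $v=1+|\tilde f|$ where $F\in\Sigma$, and $v=0$ elsewhere. Then $|\tilde f\pm v|\ge1$ almost everywhere, for both signs. Since $u_p=|x|^p$ on $\partial\Omega$, we have
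\[
\frac12\sum_\pm\E|f\pm\gamma v|^p=\E\,u_p(Z_\sigma)-g_p(A,\Sigma).
\]
The strong Markov property and \eqref{eq:u0} give $\E\,u_p(Z_\sigma)=1/K_p$. The claim now follows from Lemma~\ref{L:twoscales}. The last assertion is the case $\Sigma=\emptyset$.
\end{proof}

\section{Proof of the main results}\label{S:main}

\subsection{Failure of the constant of Davis}

\begin{proof}[Proof of Theorem \ref{T:one}]
Lemmas~\ref{L:T} and~\ref{L:L1} give $K_1(H)\le1.052\,K_1<1.417$. For the lower bound we take
\[
\Sigma=\{x+iy:\ |x|=\tfrac73,\ |y|\le\tfrac16\}.
\]
On $\Sigma$ we have $|x|\ge2(1+|y|)$. The final jump therefore does not change the sign of $x$, and it costs nothing in $L^1$:
\[
\Delta_1(z)=\omega(z):=u_1(z)-|x|\qquad\text{for }z=x+iy\in\Sigma .
\]
The function $\omega$ is bounded and vanishes on $\partial\Omega$. It is positive in $\Omega$, because $X_\tau$ takes both signs with positive probability. Explicitly,
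\[
\omega(x+iy)=\frac8{\pi^2}\sum_{k\ge1\text{ odd}}\frac{(-1)^{(k-1)/2}}{k^2}\,e^{-k\pi|x|/2}\cos\frac{k\pi y}2 .
\]
Indeed, this series is bounded, vanishes for $|y|=1$, and is harmonic for $x\ne0$. Its $x$--derivative at $0^+$ is the cosine series of $-1$ on $(-1,1)$, so adding $|x|$ makes it harmonic in $\Omega$.

Let $\rho$ be the exit time of $Z$ from the rectangle $\{|x|<\frac73,\ |y|<1\}$. On the event $|Y_\rho|\le\frac16$ we have $\sigma=\rho$ and $Z_\rho\in\Sigma$. Hence
\[
g_1(H,\Sigma)\ge\E\big[\omega(Z_\rho);\,|Y_\rho|\le\tfrac16\big].
\]
Put $q=e^{-7\pi/6}$, so that $0.02559<q<0.0256$. For odd $k$, the harmonic function $\cosh\frac{k\pi x}2\cos\frac{k\pi y}2$ vanishes on the horizontal sides of the rectangle. Optional stopping gives $\E\cos\frac{k\pi Y_\rho}2=2q^k/(1+q^{2k})$. These cosines form an orthonormal basis of the even functions in $L^2(-1,1)$. So the density of $Y_\rho$ on $(-1,1)$ is
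\[
d(y)=\sum_{k\ge1\text{ odd}}\frac{2q^k}{1+q^{2k}}\cos\frac{k\pi y}2 .
\]
For $|y|\le\frac16$ we have $\cos\frac{\pi y}2>0.9659$. It follows that
\[
\omega(\pm\tfrac73+iy)\ge\frac8{\pi^2}\big(0.9659\,q-q^3\big)>0.02,\qquad
d(y)\ge\frac{2\cdot0.9659\,q}{1+q^2}-\frac{2q^3}{1-q^2}>0.049 .
\]
Thus $g_1(H,\Sigma)>\frac13\cdot0.02\cdot0.049>0.00032$. Since $1/K_1=8G/\pi^2<0.742454$, Lemma~\ref{L:stopped} yields
\[
\frac1{K_1(H)}<0.742134<\frac1{1.3474}.
\]
Finally, $g_p(H,\Sigma)$ is continuous in $p$ by dominated convergence. It remains positive for $p$ close to $1$, and for such $p$ Lemma~\ref{L:stopped} gives $K_p(H)>K_p$.
\end{proof}

\subsection{Sharp weak type inequality}

\begin{proof}[Proof of Theorem \ref{T:two}]
The kernel of $T$ is real, so its norms from $\ell^p$ to $L^p$ are the same for real and for complex sequences. By Lemmas~\ref{L:T} and~\ref{L:contraction} and the Riesz--Thorin theorem, $T$ is a contraction for $4/3\le p\le2$. The function $f=Ta$ then has the stated properties, and $K_p(H)\le K_p$ by Lemma~\ref{L:T}. The reverse inequality is in Lemma~\ref{L:stopped}.

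For $1\le p\le4/3$ we interpolate between Lemmas~\ref{L:L1} and~\ref{L:contraction}. This gives $\|T\|_{\ell^p\to L^p}\le1.052^{\,4/p-3}$, and we conclude by Lemma~\ref{L:T}.
\end{proof}

\subsection{The Riesz--Titchmarsh transform}

\begin{proof}[Proof of Theorem \ref{T:three}]
Here $\gamma=1$, so for real $x$,
\[
\Delta_p(x)=\E|x+X_\tau|^p-\frac12\sum_\pm|x\pm1|^p .
\]
We claim that $\Delta_p(x_0)>0$ for some $x_0>0$. If $p=1$, then $\Delta_1(1)=\omega(1)>0$.

Let $1<p<2$. The variable $X_\tau$ is symmetric with exponential tails, and its characteristic function is $\sech s$. So $\E X_\tau^2=1$ and $\E X_\tau^4=5$. We expand $|x+X_\tau|^p$ by the binomial series on $\{|X_\tau|\le x/2\}$; the complement contributes an exponentially small error. The terms of order at most three cancel, and as $x\to\infty$,
\[
\Delta_p(x)=\frac{p(p-1)(p-2)(p-3)}6\,x^{p-4}+O(x^{p-6}).
\]
The leading coefficient is positive, which proves the claim.

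By continuity, $\Delta_p>0$ on a segment $\Sigma=\{x_0+iy:|y|\le h\}$ with $0<h<1$. Brownian motion hits this segment before time $\tau$ with positive probability. Hence $g_p(R,\Sigma)>0$, and Lemma~\ref{L:stopped} gives $K_p(R)>K_p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHV} R.~Ba\~nuelos, M.~Hormozi and A.~Volberg, \emph{On the sharp weak-type inequality for Riesz transforms}, arXiv:2611.11788; and \emph{Weak-type $(p,p)$ inequalities for Riesz transforms}, arXiv:2611.19539.

\bibitem{BK19} R.~Ba\~nuelos and M.~Kwa\'snicki, \emph{On the $\ell^p$-norm of the discrete Hilbert transform}, Duke Math. J. 168 (2019), 471--504.

\bibitem{BK24} R.~Ba\~nuelos and M.~Kwa\'snicki, \emph{The $\ell^p$ norm of the Riesz--Titchmarsh transform for even integer $p$}, J. London Math. Soc. 109 (2024), e12888.

\bibitem{Bou} J.~Bourgain, \emph{Some remarks on Banach spaces in which martingale difference sequences are unconditional}, Ark. Mat. 21 (1983), 163--168.

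\bibitem{Dav} B.~Davis, \emph{On the weak type $(1,1)$ inequality for conjugate functions}, Proc. Amer. Math. Soc. 44 (1974), 307--311.

\bibitem{DP} K.~Domelevo and S.~Petermichl, \emph{The dyadic Riesz vector II}, arXiv:2309.02803.

\bibitem{DPumd} K.~Domelevo and S.~Petermichl, \emph{A twosided linear estimate and a dyadic reduction of the UMD Conjecture}, arXiv:2604.11273.

\bibitem{DPlat} K.~Domelevo and S.~Petermichl, \emph{The sharp $L^p$ bound for the imaginary part of the Beurling--Ahlfors operator on the lattice}, arXiv:2609.13573.

\bibitem{HMW} R.~Hunt, B.~Muckenhoupt and R.~Wheeden, \emph{Weighted norm inequalities for the conjugate function and Hilbert transform}, Trans. Amer. Math. Soc. 176 (1973), 227--251.

\bibitem{Jan} P.~Janakiraman, \emph{Best weak-type $(p,p)$ constants, $1\le p\le2$, for orthogonal harmonic functions and martingales}, Illinois J. Math. 48 (2004), 909--921.

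\bibitem{Pic} S.~K.~Pichorides, \emph{On the best values of the constants in the theorems of M.~Riesz, Zygmund and Kolmogorov}, Studia Math. 44 (1972), 165--179.

\bibitem{Rie} M.~Riesz, \emph{Sur les fonctions conjugu\'ees}, Math. Z. 27 (1928), 218--244.

\bibitem{STX} J.~Shao, H.~Tang and Z.~Xu, \emph{Optimal dimension-dependent $\ell^p$ and $\ell^{1,\infty}$ estimates of the discrete Riesz transforms}, arXiv:2606.19841.

\end{thebibliography}

\end{document}
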